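\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{de}[teo]{Definition}
\newtheorem{exa}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title{Quantum Codes from Classical Codes without Self-Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear code over $\F_{q^2}$ with $r$ check symbols gives a $q$-ary quantum code of the same length and distance with redundancy $2r$, provided that it contains its Hermitian dual. We prove that, as $q\to\infty$, this hypothesis can be dropped: every linear code gives an exact quantum code of the same length and distance with redundancy at most $(2+o(1))r$, uniformly in all the parameters. Up to a factor $1+o(1)$ in the redundancy, it follows that the quantum Singleton bound is attained for all lengths $n\le q^2+1$ and all distances up to $(1/2-o(1))n$, and that the Tsfasman-Vl\u{a}du\c{t}-Zink bound for $q^2$ symbols holds for $q$-ary quantum codes. Both consequences hold whether or not $q$ is a prime power. These codes need not be stabilizer codes. A second construction gives stabilizer codes exceeding the asymptotic quantum Gilbert-Varshamov bound over every finite field with at least $41$ elements, prime fields included.
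\end{abstract}

\maketitle

\section{Introduction}

A quantum code of length $n$ and local dimension $q$ is the image of an isometry $V:\CC^K\to(\CC^q)^{\otimes n}$, where $K\ge2$. We call the $n$ tensor factors \emph{sites}. The code has distance at least $d$ when $V^\dagger EV$ is a scalar for every operator $E$ acting on fewer than $d$ sites, and then we call it an $((n,K,d))_q$ code. Its \emph{redundancy} is $n-\log_qK$. A stabilizer code with $K=q^k$ is denoted by $[[n,k,d]]_q$. The quantum Singleton bound \cite{rains} says that the redundancy is at least $2(d-1)$, and the codes attaining it are called MDS.

Most of the good quantum codes in the literature come from the following result, where $\perp_h$ denotes Hermitian duality.

\begin{teo}\label{hermitian}
\cite{kkks} If a linear $[n,n-r,d]$ code $C$ over $\F_{q^2}$ satisfies $C^{\perp_h}\subseteq C$, then there is an $[[n,n-2r,d]]_q$ stabilizer code.
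\end{teo}

The hypothesis $C^{\perp_h}\subseteq C$ limits the distance severely. Galindo, Hernando and Ruano \cite{ghr} obtain excellent codes by evaluating at the roots of a trace polynomial, but their self-orthogonality condition confines the designed distance to $O(\sqrt{qn})$. Reed-Solomon codes over $\F_{q^2}$ exist for all $d\le n\le q^2+1$, and many quantum MDS codes have been derived from them (see \cite{gr,hj} and the references therein). However, Ball \cite{ball} proved that no generalized Reed-Solomon code with $d\ge q+2$ contains its Hermitian dual. For $n=q^2$ and $d=2q+1$, for instance, we know of nothing in the literature that improves the leading term of the quantum Gilbert-Varshamov bound (QGVB), which gives redundancy about $3d$ instead of $2d$.

There is a similar gap for long codes of rate $R=(\log_qK)/n$ and relative distance $\delta$. If Theorem \ref{hermitian} applied to the codes of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{tvz} over $\F_{q^2}$, one would obtain
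\begin{equation}\label{wish}
1-R\le 2\delta+\frac{2}{q-1}.
\end{equation}
The algebraic-geometric bound of Feng, Ling and Xing \cite{flx} uses curves over $\F_q$ instead. Apart from a term $\log_q(1+q^{-3})$, it reads $1-R\le2\delta+2/A(q)$, where $A(q)\le\sqrt q-1$ is Ihara's constant, and so it cannot exceed the QGVB when $q<300$. The recent improvement of the QGVB by a factor $\Theta(n)$ in \cite{yz} does not change the rate.

In this paper we show that, over large alphabets, self-orthogonality does not affect the leading term of the redundancy. By Theorem \ref{main}, \emph{every} linear $[n,n-r,d]$ code over $\F_{q^2}$ gives an $((n,K,d))_q$ code with
\[
n-\log_qK\le\left(2+\frac{\log\log q+O(1)}{\log q}\right)r,
\]
as soon as the right hand side is less than $n$. The implied constant is absolute. More generally, one can start from any orthogonal array, and $q$ can be any large integer. Up to a factor $1+o(1)$, Corollary \ref{mds} then reaches the Singleton bound for $n\le q^2+1$ and Corollary \ref{tvz} proves (\ref{wish}). We do not obtain exact MDS codes, nor (\ref{wish}) without that factor, and these codes need not be stabilizer codes. For stabilizer codes we prove, in Theorem \ref{fortyone}, that the asymptotic QGVB is exceeded for every prime power $q\ge41$. We know of no earlier publication where stabilizer codes over a prime field exceed it.

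The closest earlier work concerns entanglement assistance. Brun, Devetak and Hsieh \cite{bdh} remove self-orthogonality by assuming noiseless shared entanglement, and Lai and Brun \cite{lb} protect the receiver's half of it with a second code. Both our constructions follow that plan. Carried out directly, it requires a second $q$-ary code of distance $d$, which costs at least $2(d-1)$ further qudits and so doubles the redundancy of an MDS code. Our contribution consists of two ways to avoid this cost. In the first one, the auxiliary code lives on single qubits taken from inside the sites. In the second one, its distance is much smaller than $d$ and it is attached at random. Storing a key in a small part of each site is an idea from approximate quantum error correction \cite{cgs,bgg}, and averaging local operators with an orthogonal array comes from decoupling \cite{rw}. Other ways of using codes that are not self-orthogonal can be found in \cite{ls,mo}.

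Section \ref{arrays} contains the first construction and Section \ref{known} collects the known results we need. The main theorem and its consequences are proved in Section \ref{core}. Section \ref{stab} treats stabilizer codes, and Section \ref{examples} gives numerical examples. Logarithms without a subscript have base $2$.

\section{Quantum Codes from Orthogonal Arrays}\label{arrays}

In this section we combine an orthogonal array and an auxiliary quantum code of small local dimension. No finite field is involved.

\begin{de}
Let $1\le t\le n$. An \emph{orthogonal array} $\mathrm{OA}(M,n,N,t)$ is an $M\times n$ matrix over an alphabet with $N$ symbols such that, in any $t$ columns, all the $N^t$ possible rows occur equally often.
\end{de}

The same property then holds for fewer than $t$ columns, and clearly $M\ge N^t$. If $C$ is a linear $[n,n-r,d]$ code over $\F_N$, then any $d-1$ columns of its parity check matrix are linearly independent. Hence the words of the Euclidean dual of $C$ form an $\mathrm{OA}(N^r,n,N,d-1)$.

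We will let the symbols act on spaces whose dimension is unrelated to $N$. The next lemma provides a substitute for the Pauli operators.

\begin{lem}\label{twirl}
Let $k,N$ be positive integers with $k^2\le N$. Then there are unitary operators $U_a$, $a\in\Z/N\Z$, on $\CC^k$ such that every operator $E$ on $\CC^k$ satisfies
\[
\frac1N\sum_aU_a^\dagger EU_a=\frac{\tr E}{k}\,I.
\]
\end{lem}

\begin{proof}
Let $P_0,\dots,P_{k-1}$ and $Q_0,\dots,Q_{k-1}$ be the orthogonal projections onto the vectors of the standard basis and of the Fourier basis, respectively. They satisfy $Q_lP_jQ_l=Q_l/k$. Fix a primitive $N$th root of unity $\zeta$ and set
\[
U_a=\Big(\sum_j\zeta^{aj}P_j\Big)\Big(\sum_l\zeta^{akl}Q_l\Big)=\sum_{j,l}\zeta^{a(j+kl)}P_jQ_l,
\]
which is a product of two unitary operators. The integers $j+kl$ are distinct modulo $N$, so the cross terms vanish on averaging over $a$. What remains is
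\[
\sum_{j,l}Q_lP_jEP_jQ_l=\sum_jE_{jj}\sum_l\frac{Q_l}{k}=\frac{\tr E}{k}\,I.\qedhere
\]
\end{proof}

\begin{teo}\label{construction}
Let $2\le u\le q$ and $m\le n$ be integers. Assume that there exist an $\mathrm{OA}(M,n,N,d-1)$ with $N\ge q^2$ and an $((m,K_0,d))_u$ code with $K_0\ge M$. Set
\[
K=\lfloor q/u\rfloor^m\,q^{n-m}.
\]
If $K\ge2$, then there is an $((n,K,d))_q$ code.
\end{teo}

\begin{proof}
Put $k_i=\lfloor q/u\rfloor$ for $i\le m$ and $k_i=q$ for $i>m$. The space $\mathcal D=\bigotimes_{i=1}^n\CC^{k_i}$ has dimension $K$. For each $i\le m$, identify $\CC^u\otimes\CC^{k_i}$ with a subspace of the $i$th site. This gives an isometry
\[
J:(\CC^u)^{\otimes m}\otimes\mathcal D\longrightarrow(\CC^q)^{\otimes n},
\]
which is a tensor product of one isometry for each site.

Identify the alphabet of the array with $\Z/N\Z$ and write its rows as $(a_{s1},\dots,a_{sn})$, $1\le s\le M$. Let $U^{(i)}_a$ be the operators that Lemma \ref{twirl} provides for $\CC^{k_i}$, and consider the unitary operators $W_s=\bigotimes_iU^{(i)}_{a_{si}}$ on $\mathcal D$. Choose orthonormal vectors $\varphi_1,\dots,\varphi_M$ in the auxiliary code and define the isometry
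\[
V_0:\mathcal D\longrightarrow(\CC^u)^{\otimes m}\otimes\mathcal D,\qquad V_0\psi=\frac1{\sqrt M}\sum_{s=1}^M\varphi_s\otimes W_s\psi.
\]
We claim that $V=JV_0$ defines the required code.

Let $G$ be an operator acting on a set $T$ of at most $d-1$ sites. Then $J^\dagger GJ$ is a linear combination of operators $F\otimes E$, where $F$ acts on the factors $\CC^u$ indexed by $T\cap\{1,\dots,m\}$, and $E=\bigotimes_iE_i$ with $E_i=I$ for $i\notin T$. As the auxiliary code has distance at least $d$, there is a scalar $c_F$ such that $\langle\varphi_s,F\varphi_{s'}\rangle$ equals $c_F$ for $s=s'$ and vanishes otherwise. Therefore
\[
V_0^\dagger(F\otimes E)V_0=\frac{c_F}{M}\sum_{s=1}^MW_s^\dagger EW_s.
\]
When $s$ runs over the rows, $(a_{si})_{i\in T}$ is uniformly distributed in $(\Z/N\Z)^T$. Thus the last average splits as a tensor product over $T$ and, by Lemma \ref{twirl},
\[
V_0^\dagger(F\otimes E)V_0=c_F\Big(\prod_{i\in T}\frac{\tr E_i}{k_i}\Big)I.
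\]
By linearity, $V^\dagger GV$ is a scalar.
\end{proof}

\section{Stabilizer codes and evaluation codes}\label{known}

We now recall some standard facts. In this section $q$ is a prime power. Choose $\xi\in\F_{q^2}^*$ with $\xi^q=-\xi$ and endow $\F_{q^2}^n$ with the form
\[
\langle x,y\rangle=\xi^{-1}\sum_{i=1}^n(x_iy_i^q-x_i^qy_i)\in\F_q,
\]
which is $\F_q$-bilinear, alternating and nondegenerate. The symbol $\perp$ refers to this form. For an $\F_{q^2}$-linear code one has $C^\perp=C^{\perp_h}$. An $\F_q$-subspace $S$ is \emph{isotropic} if $S\subseteq S^\perp$.

\begin{pro}\label{symplectic}
\cite{kkks} Let $S\subseteq\F_{q^2}^n$ be isotropic, of dimension $\rho<n$ over $\F_q$. If every vector of $S^\perp$ with weight less than $d$ belongs to $S$, then there is an $[[n,n-\rho,d]]_q$ stabilizer code.
\end{pro}

The symplectic group is transitive on nonzero vectors. So, for $x\neq0$ and a uniformly random isotropic subspace $S$ of dimension $\rho\le n$,
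\begin{equation}\label{prob}
\Pr[x\in S^\perp]=\frac{q^{2n-\rho}-1}{q^{2n}-1}\le q^{-\rho}.
\end{equation}
Let $w_q(n,j)=\binom nj(q^2-1)^j$ be the number of vectors of weight $j$. A union bound gives the following form of the QGVB.

\begin{pro}\label{gv}
If $\rho<n$ is an integer and $\sum_{j=1}^{d-1}w_q(n,j)<q^\rho$, then there is an $[[n,n-\rho,d]]_q$ stabilizer code.
\end{pro}

We will use the usual estimates
\begin{equation}\label{volume}
\sum_{j=1}^tw_q(n,j)<\Big(\frac{(q^2-1)en}{t}\Big)^t\quad(1\le t\le n),\qquad w_q(n,j)\le q^{nH(j/n)},
\end{equation}
where
\[
H(x)=x\log_q(q^2-1)-x\log_qx-(1-x)\log_q(1-x).
\]
The function $H$ is strictly concave on $[0,1]$ and strictly increasing on $[0,1-q^{-2}]$. The asymptotic QGVB is the rate $R=1-H(\delta)$.

We also need three families of evaluation codes.

\begin{pro}\label{families}
Let $q$ be a prime power.
\begin{enumerate}
\item \cite{gbr} For $3\le n\le q$ and $2(d-1)<n$, there is an $[[n,n-2d+2,d]]_q$ code.
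\item For $d\le n\le q^2+1$, there is a (possibly extended) Reed-Solomon code $[n,n-(d-1),d]$ over $\F_{q^2}$.
\item \cite{tvz,sti} There is a sequence of curves over $\F_{q^2}$, with $n$ rational points and genus $g$, such that $n\to\infty$ and $g/n\to1/(q-1)$. For each of them and each $d$ with $d-1+g<n$, there is a linear $[n,n-(d-1+g),\ge d]$ code over $\F_{q^2}$.
\end{enumerate}
\end{pro}

\section{Quantum codes obtained from arbitrary linear codes}\label{core}

We are ready to prove the main result. For the dual of a linear $[n,n-r,d]$ code over $\F_{q^2}$ one has $M=q^{2r}$, so the statement below is Theorem \ref{hermitian} without its hypothesis, at the price of a factor $1+\varepsilon_q$ and of the stabilizer structure.

\begin{teo}\label{main}
There are absolute constants $c$ and $q_0$ with the following property. Let $q\ge q_0$ be an integer and set
\[
\varepsilon_q=\frac{\log\log q+c}{2\log q}.
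\]
Assume that there is an $\mathrm{OA}(M,n,N,d-1)$ with $d\ge2$, $N\ge q^2$ and $(1+\varepsilon_q)\log_qM<n$. Then there is an $((n,K,d))_q$ code with
\[
n-\log_qK\le(1+\varepsilon_q)\log_qM.
\]
\end{teo}

\begin{proof}
All the implied constants in this proof are absolute. Write $t=d-1$ and $L=(\log M)/t$. Since $M\ge q^{2t}$, we have $L\ge2\log q$, and the last hypothesis gives $n>2t$. We will find a code such that
\begin{equation}\label{goal}
n\log q-\log K\le\log M+t(\log L+7)+O\Big(\frac{\log M}{\log q}\Big).
\end{equation}
This is enough. Indeed, $(\log x+7)/x$ decreases for $x\ge e$, so
\[
t(\log L+7)=\frac{\log L+7}{L}\log M\le\frac{\log\log q+8}{2\log q}\log M,
\]
and the right hand side of (\ref{goal}) is at most $(1+\varepsilon_q)\log M$ for a suitable $c$. We distinguish two cases.

\emph{Case 1, $n\ge2\log M$.} Here we apply Theorem \ref{construction} with $u=2$. Set
\[
k=\lceil\log M\rceil,\qquad\rho=\lceil t\log(6eL)\rceil,\qquad m=k+\rho.
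\]
As $\log(6e)<5$, we have $m\le\log M+t(\log L+7)$. If $q_0$ is large, then $\log L+7\le L$, and hence $t\le m\le2tL\le n$. By (\ref{volume}),
\[
\sum_{j=1}^tw_2(m,j)<(3em/t)^t\le(6eL)^t\le2^\rho.
\]
So Proposition \ref{gv} provides an $[[m,k,d]]_2$ code, whose dimension is $2^k\ge M$. The number $K=\lfloor q/2\rfloor^mq^{n-m}$ satisfies
\[
n\log q-\log K\le m\log\frac{2q}{q-1}\le m+\frac{2m}{q-1}\le m+\frac{4\log M}{q-1},
\]
which proves (\ref{goal}), and Theorem \ref{construction} gives the code.

\emph{Case 2, $n<2\log M$.} In this range the known codes are sufficient. Let $p$ be the largest prime not exceeding $q$. The prime number theorem with its classical error term gives $\log(q/p)=O(1/\log q)$, and thus
\begin{equation}\label{prime}
n\log(q/p)=O\Big(\frac{\log M}{\log q}\Big).
\end{equation}
The inclusion $\CC^p\subseteq\CC^q$ turns an $((n,K,d))_p$ code into an $((n,K,d))_q$ code. If $n\le p$, then Proposition \ref{families}(1) gives $K=p^{n-2t}$, and (\ref{goal}) follows from (\ref{prime}) and $2t\log p\le\log M$.

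If $n>p$, put $\rho=\lceil t\log_p(2eLp^2)\rceil$ and $K=p^{n-\rho}$. Then
\[
n\log q-\log K\le n\log(q/p)+2t\log p+t\log(2eL)+\log p.
\]
From $p<n<2\log M$ we get $\log p<2(\log M)(\log p)/p=O(\log M/\log q)$, so (\ref{goal}) holds again. Its right hand side is less than $n\log q$ by hypothesis, which forces $\rho<n$. Finally, $n/t<2L$ and (\ref{volume}) show that $\sum_{j=1}^tw_p(n,j)<p^\rho$, and Proposition \ref{gv} gives an $[[n,n-\rho,d]]_p$ code.
\end{proof}

Enlarging $q_0$, we may assume that $\varepsilon_q\le1$. Define
\[
\eta_q=\frac{\log\log q+c+4}{\log q}.
\]
Given an integer $q\ge q_0$, let $\ell$ be the power of $2$ such that $q\le\ell<2q$. A linear $[n,n-r,d]$ code over $\F_{\ell^2}$ gives an array with $N=\ell^2$ and $M=\ell^{2r}$, for which
\begin{equation}\label{eta}
(1+\varepsilon_q)\log_qM\le2r(1+\varepsilon_q)\Big(1+\frac1{\log q}\Big)\le(2+\eta_q)r.
\end{equation}

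\begin{cor}\label{mds}
Let $q\ge q_0$ be an integer, $n\le q^2+1$ and $d\ge2$, with $(2+\eta_q)(d-1)<n$. Then the largest $K$ for which an $((n,K,d))_q$ code exists satisfies
\[
2(d-1)\le n-\log_qK\le(2+\eta_q)(d-1).
\]
\end{cor}

\begin{proof}
The first inequality is the quantum Singleton bound. For the second one, apply Theorem \ref{main} and (\ref{eta}) to a Reed-Solomon code over $\F_{\ell^2}$, where $r=d-1$.
\end{proof}

Denote by $R_q(\delta)$ the supremum of the limiting rates of the sequences of $q$-ary quantum codes with $n\to\infty$ and $\liminf d/n\ge\delta$.

\begin{cor}\label{tvz}
Let $q\ge q_0$ be an integer and $\delta>0$. Then
\[
2\delta\le1-R_q(\delta)\le(2+\eta_q)\Big(\delta+\frac1{q-1}\Big),
\]
provided that the right hand side is less than $1$.
\end{cor}

\begin{proof}
The first inequality is again the Singleton bound. For the second one, apply Theorem \ref{main} and (\ref{eta}) to the codes over $\F_{\ell^2}$ in Proposition \ref{families}(3), with $d=\lceil\delta n\rceil$. For them $r/n$ tends to $\delta+1/(\ell-1)\le\delta+1/(q-1)$.
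\end{proof}

In particular, $1-R_q(\delta)=(2+o(1))\delta$ whenever $q\delta\to\infty$ and $\delta$ stays away from $1/2$. For $\delta=q^{-a}$ with $0<a<1$, the QGVB only gives $(2+a+o(1))\delta$, and when $a>1/2$ the bound in \cite{flx} is not even of order $\delta$.

\begin{rem}
Theorem \ref{main} also applies to the subfield-subcodes at the trace roots studied in \cite[Section 4]{ghr}. If the chosen cyclotomic cosets have $r$ elements in all and contain $0,1,\dots,d-2$, then the subfield-subcode has dimension at most $r$ over $\F_{q^2}$ and dual distance at least $d$. For $q\ge q_0$, we obtain a quantum code of distance $d$ and redundancy at most $2(1+\varepsilon_q)r$ whenever this number is less than the length. The upper bound on the coset representatives imposed in \cite{ghr} is not needed.
\end{rem}

\section{Stabilizer codes exceeding the Gilbert-Varshamov bound}\label{stab}

A site of prime dimension has no proper tensor factor, so, to obtain stabilizer codes, we place the auxiliary code on additional sites. We only ask it to detect errors of weight less than some $d_0$, much smaller than $d$. Comparatively few errors have weight at least $d_0$ on those sites, and they can be handled by a random choice. We keep the notation of Section \ref{known}.

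\begin{pro}\label{glue}
Let $q>2$ be a prime power and let $C$ be any linear $[n_1,n_1-r,\ge d]$ code over $\F_{q^2}$, with $1\le r<n_1$. Let $n_2\ge r$ and $d_0\ge1$ be integers such that
\begin{equation}\label{count}
\sum_{j=1}^{d_0-1}w_q(n_2,j)+\frac1{q^{2r}-1}\sum_{\substack{i\ge0,\ j\ge d_0\\ i+j<d}}w_q(n_1,i)\,w_q(n_2,j)<q^{n_2-r}.
\end{equation}
Then there is an $[[n_1+n_2,n_1-r,d]]_q$ stabilizer code.
\end{pro}

\begin{proof}
We may assume that $C\cap C^\perp=0$. This is known \cite{cmtqp}, and we recall the reason. After permuting coordinates, $C$ has a generator matrix $(I\mid A)$. If we multiply its first $n_1-r$ columns by nonzero scalars $v_i$, the Hermitian Gram matrix becomes $\mathrm{diag}(v_i^{q+1})+A\bar A^T$. Its determinant is a nonzero polynomial in the elements $v_i^{q+1}$, of degree one in each of them. They can take $q-1\ge2$ values each, so the determinant is nonzero for some choice.

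Hence $\F_{q^2}^{n_1}=C\oplus D$, where $D=C^\perp$ is a nondegenerate alternating space of dimension $2r$ over $\F_q$. Let $\pi$ be the projection onto $D$ along $C$.

Choose uniformly at random an isotropic subspace $S_0\subseteq\F_{q^2}^{n_2}$ of dimension $n_2-r$. The space $W=S_0^\perp/S_0$ is also nondegenerate of dimension $2r$, and we write $[y]$ for the class of $y\in S_0^\perp$. Any two such spaces are isometric, so we can choose, uniformly at random, an $\F_q$-linear bijection $\iota:D\to W$ with $\langle\iota s,\iota s'\rangle=-\langle s,s'\rangle$. Then
\[
S=\{(s,y)\in D\times S_0^\perp\mid[y]=\iota s\}
\]
is an isotropic subspace of $\F_{q^2}^{n_1+n_2}$ of dimension $2r+(n_2-r)=n_2+r$.

Let $(x,y)\in S^\perp$. Since $0\times S_0\subseteq S$, we have $y\in S_0^\perp$. Moreover, for all $s\in D$,
\[
0=\langle x,s\rangle+\langle[y],\iota s\rangle=\langle\pi x-\iota^{-1}[y],s\rangle,
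\]
and so $[y]=\iota\pi x$. Consider the following two events.
\begin{itemize}
\item[(I)] $S_0^\perp$ contains a nonzero vector of weight less than $d_0$.
\item[(II)] There is a vector $(x,y)$ of weight less than $d$ such that $y\in S_0^\perp$ has weight at least $d_0$, $\pi x\ne0$ and $[y]=\iota\pi x$.
\end{itemize}
By (\ref{prob}), a fixed $y\ne0$ belongs to $S_0^\perp$ with probability at most $q^{r-n_2}$. For fixed $S_0$ and $\pi x\ne0$, the vector $\iota\pi x$ is uniformly distributed among the $q^{2r}-1$ nonzero elements of $W$. Thus (\ref{count}) shows that there is a choice of $S_0$ and $\iota$ for which neither event occurs.

For that choice, let $(x,y)\in S^\perp$ have weight less than $d$. If $\pi x\ne0$, then $y\ne0$ and one of the two events would occur. So $\pi x=0$, which means that $x\in C$ and $y\in S_0$. As $C$ has distance at least $d$, we get $x=0$ and therefore $(x,y)\in S$. Proposition \ref{symplectic} finishes the proof.
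\end{proof}

\begin{lem}\label{criterion}
Let $q>2$ be a prime power, $\gamma=1/(q-1)$, $0<\delta<1/2$ and $h=H(\delta)<1$. If
\begin{equation}\label{crit}
(h-\delta-\gamma)(2-h)>h(1-\gamma),
\end{equation}
then there is a sequence of $[[n,k,d]]_q$ stabilizer codes with $n\to\infty$, $d\ge\delta n$ and $\lim k/n>1-H(\delta)$.
\end{lem}

\begin{proof}
Consider the increasing function $\varrho(\nu)=\nu+\delta+\gamma(1-\nu)$, which will be the relative redundancy when a fraction $\nu$ of the sites is auxiliary. It takes the value $h$ at $\nu_*=(h-\delta-\gamma)/(1-\gamma)$. By (\ref{crit}) and $h<1$, we have $0<\nu_*<1$ and $\nu_*h<2\nu_*-h$. So we can fix $\delta_0\in(\delta,1/2)$ such that
\[
\nu_*H(\delta_0)<2\nu_*-\varrho(\nu_*).
\]

Let $(\nu,x,y)$ run over the compact subset of $[\nu_*/2,\nu_*]\times[0,1]\times[\delta_0,1]$ defined by $(1-\nu)x+\nu y\le\delta$. On this set,
\[
(1-\nu)H(x)+\nu H(y)\le H\big((1-\nu)x+\nu y\big)\le h.
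\]
Equality throughout would force $x=y=\delta$, which is excluded. Hence the left hand side is bounded above on this set by a constant $\Phi<h$. By continuity, there is $\nu\in(\nu_*/2,\nu_*)$ such that
\begin{equation}\label{two}
\Phi<\varrho(\nu)<h\qquad\text{and}\qquad\nu H(\delta_0)<2\nu-\varrho(\nu).
\end{equation}

Take a curve from Proposition \ref{families}(3), with $n_1$ rational points and genus $g$, and set
\[
n=\Big\lceil\frac{n_1}{1-\nu}\Big\rceil,\quad n_2=n-n_1,\quad d=\lceil\delta n\rceil,\quad r=d-1+g,\quad d_0=\lceil\delta_0n_2\rceil.
\]
Along the sequence of curves, $n_2/n\to\nu$, $(n_2+r)/n\to\varrho(\nu)<1$ and $(n_2-r)/n\to2\nu-\varrho(\nu)>0$. In particular $r<n_1$ and $r\le n_2$ for large $n$, and the curve provides an $[n_1,n_1-r,\ge d]$ code.

By (\ref{volume}), for large $n$ the first sum in (\ref{count}) is at most $nq^{n_2H(\delta_0)}$ and the second sum is at most $n^2q^{\Phi n}$. By (\ref{two}), these quantities are $o(q^{n_2-r})$ and $o(q^{n_2+r})$, respectively. So (\ref{count}) holds for large $n$, and Proposition \ref{glue} gives codes whose rate $(n_1-r)/n$ tends to $1-\varrho(\nu)>1-h$.
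\end{proof}

\begin{teo}\label{fortyone}
Let $q\ge41$ be a prime power. Then there is a nonempty open interval of relative distances $\delta$, containing $16/(5(q-1))$, on which stabilizer codes over $\F_q$ attain an asymptotic rate strictly larger than the quantum Gilbert-Varshamov bound $1-H(\delta)$.
\end{teo}

\begin{proof}
The hypotheses of Lemma \ref{criterion} are open conditions on $\delta$, so it suffices to check them for $\delta=3.2\,\gamma$. Write $h=H(\delta)=\kappa\delta$. After expanding and dividing by $\delta$, Inequality (\ref{crit}) becomes
\begin{equation}\label{last}
(\kappa-2.625)(1-h)>h.
\end{equation}
The definition of $H$ gives $\kappa=3-f(q)/\ln q$, where
\[
f(q)=\ln3.2-\phi(\delta)-\ln(1-q^{-1})-\ln(1-q^{-2})
\]
and
\[
\phi(\delta)=-\frac{(1-\delta)\ln(1-\delta)}{\delta}=1-\sum_{j\ge1}\frac{\delta^j}{j(j+1)}.
\]
Since $\ln3.2>1$ and $\delta$ decreases with $q$, the function $f$ is positive and decreasing. Thus $\kappa$ increases with $q$ and is less than $3$.

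For $q=41$ one has $\delta=0.08$ and $0.2295<f(41)<0.2296$, so $2.938<\kappa<2.9383$ and $h<0.2351$. For $q\ge43$ one has $\kappa>2.938$ and $h<3\delta\le9.6/42<0.2351$. In every case, the left hand side of (\ref{last}) is larger than $0.313\cdot0.7649>0.239>h$.
\end{proof}

\section{Examples}\label{examples}

We finish by comparing some codes of finite length with the QGVB of Feng and Ma \cite{fm}, whose condition for an $[[n,k,d]]_q$ code requires
\begin{equation}\label{fengma}
q^{n-k+2}>\sum_{j=1}^{d-1}w_q(n,j).
\end{equation}
In both examples $d>q+1$, so Theorem \ref{hermitian} cannot be applied to any generalized Reed-Solomon code with that distance.

\begin{exa}
Let $q$ be one of the primes in Table \ref{table}, $n=q^2$ and $t=d-1=2q$. A Reed-Solomon code over $\F_{q^2}$ gives an array with $M=q^{2t}$. Let $x\le q/2$ be an integer such that $x\ge2\log q+\log(3ex)+1/t$. By Proposition \ref{gv} and (\ref{volume}), there is an $[[xt,\lceil\log M\rceil,d]]_2$ code. Then Theorem \ref{construction} gives a code with redundancy $xt\log_q(2q/(q-1))$.

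For all these values of $q$, Stirling's formula gives $w_q(n,t)>q^{3t+2}$, so (\ref{fengma}) requires a redundancy larger than $3t$. The Singleton bound is $2t$. The table also shows that the convergence in Corollary \ref{mds} is slow.

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c|c||}
\hline\hline
$q$&$1009$&$10007$&$1000003$&$2^{31}-1$\\
\hline
$x$&$28$&$35$&$49$&$72$\\
\hline
$(n-\log_qK)/(d-1)\le$&$2.82$&$2.64$&$2.46$&$2.33$\\
\hline\hline
\end{tabular}
\medskip
\caption{Quantum codes of length $q^2$ and distance $2q+1$}
\label{table}
\end{table}
\end{exa}

\begin{exa}
Let $q=41$ and let $C$ be the extended Reed-Solomon code $[1682,1632,51]$ over $\F_{41^2}$, so that $r=50$. Take $n_2=104$ and $d_0=21$ in Proposition \ref{glue}, and divide (\ref{count}) by $41^{54}$. Both sums are dominated by geometric series starting at their largest terms, which correspond to $j=20$ and $(i,j)=(29,21)$. The two summands of the left hand side are at most
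\[
2\binom{104}{20}41^{-14}<0.07\qquad\text{and}\qquad2\binom{1682}{29}\binom{104}{21}41^{-54}<0.01.
\]
Hence there is a $[[1786,1632,51]]_{41}$ stabilizer code, whose redundancy is $154$. Since $w_{41}(1786,50)>41^{160}$, Condition (\ref{fengma}) requires a redundancy of at least $159$.
\end{exa}

\end{document}
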